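\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ccS}{\mathscr{S}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\hcl}{\cH^{\rm cl}}
\newcommand{\gref}{\gamma_{\rm ref}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}

\title[From Hartree to Vlasov at positive density]{A short proof of the semi-classical limit from Hartree to Vlasov at positive density}
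\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin and Sabin proved that solutions of the Hartree equation with finite entropy relative to a homogeneous thermal state converge to solutions of the Vlasov equation as $\hbar\to0$. They deduced that the Vlasov equation is globally well-posed for such data. We give short proofs of both theorems. One linear entropy inequality controls the limiting entropy and the large velocities. Uniqueness follows from a Gronwall estimate on the supremum of the force, with no optimal transport.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the passage from quantum to classical mechanics for an infinite gas in the mean-field approximation. The gas fills the whole space. It differs from a homogeneous thermal state by a perturbation which has finite relative entropy, but which may be large and rough. Lewin and Sabin constructed its quantum dynamics in~\cite{LS15}. In~\cite{LS20} they proved that this dynamics has a classical limit, and they used the limit to solve the classical equation for all times. Our purpose is to give much shorter proofs of these two results.

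The quantum gas is described by an operator $0\le\gamma\le1$ on $L^2(\R^d)$, with density $\rho_\gamma(x)=\gamma(x,x)$, which solves the Hartree equation
\begin{equation}\label{eq:hartree}
i\hbar\,\partial_t\gamma=\big[-\hbar^2\Delta+\hbar^dw*\rho_\gamma,\gamma\big],\qquad \gamma(0)=\gamma_0 .
\end{equation}
The classical gas is described by a function $0\le W\le1$ of $z=(x,v)\in\R^{2d}$, with density $\rho_W=(2\pi)^{-d}\int W\,dv$, which solves the Vlasov equation
\begin{equation}\label{eq:vlasov}
\partial_tW+2v\cdot\nabla_xW-\nabla(w*\rho_W)\cdot\nabla_vW=0,\qquad W(0)=W_0 .
\end{equation}
The thermal states are $\gref=g(-i\hbar\nabla)$ and $g(v)$, where
\begin{equation}\label{eq:g}
g(v)=\frac1{e^{(|v|^2-\mu)/T}+\kappa},\qquad
\kappa=\begin{cases}0&\text{(Boltzmann)},\\-1&\text{(Bose)},\\1&\text{(Fermi)}.\end{cases}
\end{equation}
Throughout we write $dz=(2\pi)^{-d}dx\,dv$, and we use this measure for all norms and convolutions on phase space.

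As in~\cite{LS20}, we follow the compactness method of Lions and Paul~\cite{LioPau}. The infinite mass causes three difficulties, and we treat each of them differently from~\cite{LS20}.

The first is to show that no mass escapes to large velocities. In~\cite[Secs.~4--5]{LS20} this takes Berezin--Lieb inequalities for the three relative entropies, followed by a layer-cake analysis of high velocities. We use only the Boltzmann relative entropy $\cH$, to which the other two are equivalent, and the inequality
\begin{equation}\label{eq:intro}
\int\phi\,m_\gamma\,dz\le\hbar^d\cH(\gamma,\gref)+\int(e^\phi-1)\,m_{\gref}\,dz
\end{equation}
for the Husimi transforms $m_\gamma$ and $m_{\gref}$. It is linear in these transforms, so it passes to weak limits. One choice of $\phi$ bounds the entropy of the limit, and another gives tightness.

The second is uniqueness for~\eqref{eq:vlasov}. In~\cite[Sec.~6, Apps.~A--B]{LS20} it is proved by Loeper's method~\cite{Loeper}, which requires optimal transport between infinite measures and displacement convexity. We observe instead that finite entropy implies $W\le2g+r$ with $r$ integrable. A flow which preserves volume and changes velocities by a bounded amount hardly affects such a bound. This is enough to close a Gronwall estimate on the supremum of the difference of the two forces.

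The third is to find quantum data converging to a given $W_0$. In~\cite[Sec.~7, Apps.~C--D]{LS20} this is done for smooth $W_0$, with pseudo-differential calculus and trace-class estimates for functions of operators, and a second compactness argument then treats general $W_0$. We give one formula which works for every $W_0$.

Section~\ref{sec:main} contains the setting and the statements. We extract a weak limit in Section~\ref{sec:limit}, show in Section~\ref{sec:entropy} that it solves~\eqref{eq:vlasov}, and prove uniqueness in Section~\ref{sec:unique}. The initial data are constructed in Section~\ref{sec:data}. No result of~\cite{LS20} is used.

\section{Main results}\label{sec:main}

We first recall the relative entropy and the Hartree flow at fixed $\hbar$. These come from~\cite{LS14,LS15} and are also the starting point of~\cite{LS20}.

\subsection{Relative entropies}

The three statistics correspond to
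\begin{gather*}
S_0(a)=-a\log a+a,\qquad S_b(a)=-a\log a+(1+a)\log(1+a),\\
S_f(a)=-a\log a-(1-a)\log(1-a).
\end{gather*}
Let $\ccS$ be the set of functions $S(a)=TS_*(a)+\mu a$ on $[0,1]$, with $S_*\in\{S_0,S_b,S_f\}$, $T>0$, $\mu\in\R$ and $S'(1^-)\le0$. We fix $S\in\ccS$. Then $g(v)=(S')^{-1}(|v|^2)$ is given by~\eqref{eq:g}. We have $0<g<1$ away from $v=0$, and $g(0)<1$ for fermions. We set $\rho_0=\rho_g=\hbar^d\rho_{\gref}$.

For numbers $a\in[0,1]$ and $b\in(0,1)$, the relative entropy is
\begin{equation}\label{eq:scalar}
\cH_S(a,b)=S(b)-S(a)+S'(b)(a-b)=T\int_b^a\frac{a-u}{u(1-\kappa u)}\,du .
\end{equation}
For functions on phase space it is $\hcl_S(m,g)=\int\cH_S(m,g)\,dz$. For matrices $A,B$ with eigenvalues $a_i,b_j$ and orthonormal eigenvectors $e_i,f_j$, it is
\begin{equation}\label{eq:klein}
\begin{split}
\cH_S(A,B)&=\tr\big(S(B)-S(A)+S'(B)(A-B)\big)\\
&=\sum_{i,j}|\langle e_i,f_j\rangle|^2\,\cH_S(a_i,b_j).
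\end{split}
\end{equation}
For operators, $\cH_S(A,B)\in[0,\infty]$ is by definition the limit of $\cH_S(A_P,B_P)$. Here $A_P$ is the restriction of $PAP$ to the range of $P$, and $P$ runs through an increasing sequence of finite-rank orthogonal projections tending strongly to $1$. The limit exists and does not depend on the sequence~\cite[Thm.~2]{LS14}.

We drop the subscript when $S=S_0$. Thus
\[
\cH(A,B)=\tr(A\log A-A\log B-A+B),
\]
which makes sense and is non-negative for all matrices $A\ge0$ and $B>0$, by~\eqref{eq:klein}. For numbers, $\cH(a,b)=\sup_{s\in\R}\{sa-(e^s-1)b\}$, and in particular
\begin{equation}\label{eq:young}
sa\le\cH(a,b)+(e^s-1)b\qquad\text{for all }s\in\R .
\end{equation}

\begin{lemma}[Equivalence of the entropies]\label{lem:compare}
There is a constant $\Lambda=\Lambda(S)$ such that, for every operator $0\le\gamma\le1$,
\[
\tfrac T4\tr(\gamma-\gref)^2\le\tfrac T2\,\cH(\gamma,\gref)\le\cH_S(\gamma,\gref)\le\Lambda\,\cH(\gamma,\gref).
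\]
The same holds for $\int(m-g)^2dz$, $\hcl(m,g)$ and $\hcl_S(m,g)$ when $0\le m\le1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:klein} it suffices to treat numbers $a\in[0,1]$ and $b\in(0,1)$ with $b\le g(0)$. The first two inequalities follow from~\eqref{eq:scalar}. So does the third when $\kappa\le0$, with $\Lambda=T$. For fermions, $\cH_S(a,b)=T\cH(a,b)+T\cH(1-a,1-b)$, and $\log t\le t-1$ gives
\[
\cH(1-a,1-b)\le\frac{(a-b)^2}{1-b}\le\frac{2\,\cH(a,b)}{1-g(0)}.\qedhere
\]
\end{proof}

\subsection{The Hartree flow at positive density}

Let $d\in\{1,2,3\}$, $p=\min(2,1+2/d)$ and $\cX=(L^2+L^p)(\R^d)$, so that $\cX'=L^2\cap L^{p'}$. We write $\gS^2$ for the Hilbert--Schmidt class, and $\widehat w$ for the unitary Fourier transform of $w$. Define
\[
\delta(\nu)=\begin{cases}\nu^2&\text{if }d=1,2,\\ (\rho_0+\nu)^{5/3}-\rho_0^{5/3}-\frac53\rho_0^{2/3}\nu&\text{if }d=3.\end{cases}
\]
The next theorem is proved in~\cite[Thm.~7, Lem.~9, Thm.~9]{LS15} for $\hbar=1$, and the dilation $x\mapsto\hbar x$ gives the general case. Its first part is a Lieb--Thirring inequality of the type introduced in~\cite{FLLS}.

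\begin{theorem}[The quantum dynamics \cite{LS15}]\label{thm:input}
\emph{(i)} If $0\le\gamma\le1$ and $h:=\hbar^d\cH_S(\gamma,\gref)$ is finite, then $\gamma$ is locally trace-class and $\nu:=\hbar^d\rho_\gamma-\rho_0$ satisfies $h\ge K_{\rm LT}\int\delta(\nu)\,dx$. The best constant $K_{\rm LT}>0$ does not depend on $\hbar$.

\emph{(ii)} Let $w\in W^{1,1}\cap W^{1,\infty}$ be real and even. Assume that it is \emph{defocusing}, which means $\widehat w\ge0$ if $d=3$, and $\|\widehat w_-\|_\infty<2(2\pi)^{-d/2}K_{\rm LT}$ if $d=1,2$. If $0\le\gamma_0\le1$ has finite relative entropy, then~\eqref{eq:hartree} has a solution $\gamma\in\gref+C^0(\R,\gS^2)$ such that $0\le\gamma(t)\le1$ and $h(t)<\infty$ for all $t$. The free energy $\cF=h(t)+\frac12\int\nu(t)\,w*\nu(t)\,dx$ is independent of $t$.
\end{theorem}

The solution is unique in the class specified in~\cite{LS15}; we use only the properties just listed. From now on $w\in W^{2,1}\cap W^{2,\infty}$ is real, even and defocusing. The following bounds are those of~\cite[Cor.~2.15]{LS20}, and we recall why they hold.\footnote{Statements in~\cite{LS20} are numbered as in the arXiv version.}

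\begin{corollary}[Bounds uniform in $\hbar$]\label{cor:bounds}
There is a constant $C=C(d,S,w)$ such that
\begin{equation}\label{eq:hbound}
h(t)\le C\big(h(s)+h(s)^{2/p}\big)\qquad\text{for all }s,t\in\R .
\end{equation}
If $h(0)\le K$, then $\hbar^d\tr(\gamma(t)-\gref)^2$, $\|\nu(t)\|_\cX$ and $\|w*\nu(t)\|_{W^{2,\infty}}$ are bounded by a constant depending only on $d$, $S$, $w$ and $K$.
\end{corollary}

\begin{proof}
Since $\delta(\nu)\ge c\min(\nu^2,|\nu|^p)$, we have $\|\nu\|_\cX\le C(h^{1/2}+h^{1/p})$. Convolution with a function in $L^1\cap L^\infty$ maps $\cX$ into $L^2\cap L^\infty\subset\cX'$. Hence $\cF\le C(h+h^{2/p})$. The defocusing condition, together with (i) when $d\le2$, gives $\cF\ge ch$. This proves~\eqref{eq:hbound}. The remaining bounds follow from the same two facts and Lemma~\ref{lem:compare}.
\end{proof}

\subsection{Phase-space transforms}

The Wigner transform of an operator $A$ is
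\[
W^\hbar_A(x,v)=\int_{\R^d}A(x+y/2,x-y/2)\,e^{-iy\cdot v/\hbar}\,dy .
\]
One has $W^\hbar_{\gref}=g$, and $\|W^\hbar_A\|_{L^2}^2=\hbar^d\tr A^*A$ for $A\in\gS^2$.

Fix a real, even Schwartz function $\chi$ with $\|\chi\|_{L^2}=1$, whose Fourier transform is supported in the unit ball. The coherent states, the Husimi transform of a bounded operator $A$, and the quantization of a bounded function $a$ are
\begin{gather*}
\chi_z(y)=\hbar^{-d/4}\chi\big((y-x)/\sqrt\hbar\big)\,e^{iv\cdot y/\hbar},\\
m_A(z)=\langle\chi_z,A\chi_z\rangle,\qquad \Op(a)=\hbar^{-d}\int a(z)\,|\chi_z\rangle\langle\chi_z|\,dz .
\end{gather*}
The map $\Op$ preserves positivity and $\Op(1)=1$. If $a\in L^1$, then $\Op(a)$ is trace-class and $\hbar^d\tr A\Op(a)=\int a\,m_A\,dz$. We also need the following standard consequences of Plancherel's theorem (see~\cite{LioPau}):
\begin{align}
m_A&=W_A^\hbar*\Omega_\hbar,& W^\hbar_{\Op(a)}&=a*\Omega_\hbar,\label{eq:hus1}\\
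m_{b(-i\hbar\nabla)}&=b*\omega_\hbar,& \Op\big(b(v)\big)&=(b*\omega_\hbar)(-i\hbar\nabla),\label{eq:hus2}\\
\rho_{m_\gamma}&=\hbar^d\rho_\gamma*\sigma_\hbar&&\text{for }\gamma\ge0.\label{eq:hus3}
\end{align}
Here $\Omega_\hbar$, $\omega_\hbar$ and $\sigma_\hbar$ are approximate identities. They are the rescalings, at length $\sqrt\hbar$, of the even Schwartz functions $W^1_{|\chi\rangle\langle\chi|}$, $|\widehat\chi|^2$ and $\chi^2$, each of which has integral one.

\subsection{Statement of the theorems}

The classical energy class $\cE$ consists of all
\[
W\in\big(g+L^\infty(\R,L^2(\R^{2d}))\big)\cap C^0\big(\R,\cD'(\R^{2d})\big)
\]
such that $0\le W\le1$ and $t\mapsto\hcl_S(W(t),g)$ belongs to $L^\infty(\R)$. Equation~\eqref{eq:vlasov} is understood in the sense of distributions. Given initial data $\gamma_0$ depending on $\hbar$, we say that a sequence $\hbar\to0$ has \emph{bounded entropy} if $\hbar^d\cH_S(\gamma_0,\gref)$ is bounded along it.

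\begin{theorem}[Semi-classical limit {\cite[Thm.~2.22]{LS20}}]\label{thm:limit}
Let $d\in\{1,2,3\}$ and $S\in\ccS$, and let $w\in W^{2,1}\cap W^{2,\infty}$ be real, even and defocusing. Let $\gamma$ be the solutions given by Theorem~\ref{thm:input}, for data such that
\[
\liminf_{\hbar\to0}\hbar^d\cH_S(\gamma_0,\gref)<\infty\qquad\text{and}\qquad W^\hbar_{\gamma_0}\to W_0\ \text{ in }\cD'(\R^{2d}).
\]
Then there are a constant $C_S$, depending only on $S$, and a function $W\in\cE$ with the following properties. The limits in \emph{(3)} and \emph{(4)} hold along every sequence $\hbar\to0$ of bounded entropy.
\begin{enumerate}
\item For every $t$, we have $0\le W(t)\le1$.
\item For every $t$, we have $\hcl_S(W(t),g)\le C_S\liminf_{\hbar\to0}\hbar^d\cH_S(\gamma(t),\gref)$.
\item $W^\hbar_{\gamma(t)}\to W(t)$ in $\cD'(\R^{2d})$, locally uniformly in $t$.
\item $\hbar^d\rho_\gamma-\rho_0\to\rho_W-\rho_0$ weakly-$*$ in $L^\infty(\R,L^2+L^p)$.
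\item $W$ solves~\eqref{eq:vlasov}, and no other element of $\cE$ does.
\end{enumerate}
One can take $C_S=1$ for the Boltzmann and Fermi gases, and $C_S=2$ for the Bose gas.
\end{theorem}

\begin{theorem}[Global well-posedness for Vlasov {\cite[Thm.~2.25]{LS20}}]\label{thm:vlasov}
Let $d$, $S$ and $w$ be as above. Assume that $0\le W_0\le1$ and that $h_0:=\hcl_S(W_0,g)$ is finite. Then~\eqref{eq:vlasov} has exactly one solution $W\in\cE$, and $\hcl_S(W(t),g)\le C(h_0+h_0^{2/p})$ for all $t\in\R$, with $C=C(d,S,w)$.
\end{theorem}

\begin{remark}[Comparison with the statements in~\cite{LS20}]
We have written out two conventions of~\cite{LS20}. The defocusing condition is not repeated in the two statements there. It is, however, the hypothesis under which the global solution $\gamma$ is defined, and both proofs there rely on it. Likewise, the convergence is proved there for bounded initial entropy~\cite[Prop.~3.4]{LS20}. If the $\limsup$ of the initial entropy is finite, then (3) and (4) hold as $\hbar\to0$ without restriction. Our constant for bosons improves on the value $4$ found in~\cite{LS20}.\hfill$\diamond$
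\end{remark}

Let us place the argument in the literature. For finite mass, the weak semi-classical limit is due to Lions and Paul~\cite{LioPau} and to Markowich and Mauser~\cite{MarMau}; rates were obtained later, for instance in~\cite{BPSS,GolPau}. At positive density, Smith~\cite{Smith} recently proved strong convergence with a rate, for solutions bounded in weighted Sobolev spaces. That result does not cover the energy space, for which we know of no proof other than~\cite{LS20}.

Several of our tools are known. Inequality~\eqref{eq:intro} is the Legendre dual of the Berezin--Lieb inequality for the relative entropy in~\cite[Lem.~7.2]{LNR} and~\cite[Prop.~4.3]{LS20}. We prove it directly, by the argument that Berta, Fawzi and Tomamichel~\cite{BFT} use for measured relative entropies, which builds on Petz's variational formula~\cite{Petz}. Deducing tightness from such an inequality is customary in probability~\cite[App.~1]{KipLan}. The comparison of the Bose and Boltzmann entropies, and the splitting of the Fermi entropy into particles and holes, appear in~\cite[Cor.~4.6]{LS20}. Our uniqueness proof is in the tradition of Braun and Hepp~\cite{BraHep} and Dobrushin~\cite{Dob}; other classes of infinite-mass solutions are studied in~\cite{CCMP,CCM}. We do not reprove~\cite[Thm.~6.3]{LS20}, which gives uniqueness in a class larger than the one in the two theorems.

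\section{The Wigner equation and its weak limits}\label{sec:limit}

This section is the usual first step of the method of~\cite{LioPau}. We write $W_\hbar(t)=W^\hbar_{\gamma(t)}$, $\nu_\hbar=\hbar^d\rho_\gamma-\rho_0$, $V_\hbar=w*\nu_\hbar$ and $F_\hbar=-\nabla V_\hbar$.

\begin{proposition}[Approximate equation and compactness]\label{prop:compact}
Along a sequence of bounded entropy we have, for every $\phi\in C_c^\infty(\R^{2d})$,
\begin{multline}\label{eq:wigner}
\int\big(W_\hbar(t)-W_\hbar(s)\big)\phi\,dz\\
=\int_s^t\!\!\int W_\hbar\,\big(2v\cdot\nabla_x\phi+F_\hbar\cdot\nabla_v\phi\big)\,dz\,dt'+O_\phi\big(\hbar|t-s|\big).
\end{multline}
Along a subsequence, $W_\hbar(t)-g$ converges weakly in $L^2$, locally uniformly in $t$. The limit $W(t)-g$ is bounded and weakly continuous in $L^2$, and $W(0)=W_0$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:bounds}, $W_\hbar(t)-g$ is bounded in $L^2$ and $V_\hbar(t)$ is bounded in $W^{2,\infty}$, uniformly in $t$ and $\hbar$. Therefore the function
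\[
\Gamma(t,x,y)=\hbar^d\gamma\big(t;x+\tfrac{\hbar y}2,x-\tfrac{\hbar y}2\big)=(2\pi)^{-d}\int W_\hbar(t,x,v)\,e^{iy\cdot v}\,dv
\]
is uniformly bounded in $(L^\infty+L^2)(\R^{2d})$. The constant $w*\rho_0$ drops out of the commutator, so that~\eqref{eq:hartree} reads
\[
i\partial_t\Gamma=-2\nabla_x\cdot\nabla_y\Gamma+\frac{V_\hbar(x+\hbar y/2)-V_\hbar(x-\hbar y/2)}\hbar\,\Gamma .
\]
The quotient equals $y\cdot\nabla V_\hbar(x)+O(\hbar|y|^2)$. Testing against the Fourier transform of $\phi$ in $v$, which is a Schwartz function, gives~\eqref{eq:wigner}. In particular the functions $t\mapsto\int W_\hbar(t)\phi\,dz$ are uniformly Lipschitz. We conclude by Ascoli's theorem, applied to a countable set of $\phi$ that is dense in $L^2$.
\end{proof}

\section{An entropy inequality and the limiting density}\label{sec:entropy}

To pass to the limit in~\eqref{eq:wigner} we must identify the limit of $F_\hbar$. We use two classical facts. The Golden--Thompson inequality~\cite{Golden,Thompson} states that $\tr e^{M+N}\le\tr e^Me^N$ for Hermitian matrices. Jensen's operator inequality~\cite{HanPed}, applied to the operator concave function $\log$, states that $J^*MJ\le\log(J^*e^MJ)$ for an isometry $J$ and a bounded self-adjoint operator $M$.

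\begin{proposition}[Entropy inequality]\label{prop:entropy}
Let $0\le A,B\le1$ be operators on $L^2(\R^d)$, with $B$ and $1-B$ injective. For every bounded real function $\phi$ of compact support in $\R^{2d}$,
\[
\int\phi\,m_A\,dz\le\hbar^d\cH(A,B)+\int(e^\phi-1)\,m_B\,dz .
\]
\end{proposition}

\begin{proof}
Let $P$ be a finite-rank orthogonal projection and let $Y=\Op(e^\phi)_P>0$. The map $(Ju)(z)=\hbar^{-d/2}\langle\chi_z,u\rangle$ is an isometry from the range of $P$ into $L^2(\R^{2d})$, and $J^*aJ=\Op(a)_P$. Hence $\Op(\phi)_P\le\log Y$. On the other hand, the Golden--Thompson inequality gives
\[
0\le\cH\big(A_P,e^{\log B_P+\log Y}\big)\le\cH(A_P,B_P)-\tr A_P\log Y+\tr B_P(Y-1).
\]
Together these yield
\[
\tr PAP\Op(\phi)\le\cH(A_P,B_P)+\tr PBP\Op(e^\phi-1).
\]
Since $\Op(\phi)$ and $\Op(e^\phi-1)$ are trace-class, we may let $P\to1$.
\end{proof}

\begin{lemma}[Weak limits under an entropy bound]\label{lem:weak}
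Let $0\le m_n\le1$ converge to $m$ in $\cD'(\R^{2d})$, let $g_n(v)\ge0$ converge to $g$ in $L^1(\R^d)$, and let $(h_n)$ be a bounded sequence. Assume that
\begin{equation}\label{eq:E}
\int\phi\,m_n\,dz\le h_n+\int(e^\phi-1)\,g_n\,dz
\end{equation}
for all bounded real $\phi$ of compact support. Then $0\le m\le1$, $\hcl(m,g)\le\liminf h_n$, and
\[
\int u\,\rho_{m_n}\,dx\to\int u\,\rho_m\,dx\qquad\text{for all }u\in(L^1\cap L^\infty)(\R^d).
\]
\end{lemma}

By~\eqref{eq:young}, the hypothesis~\eqref{eq:E} holds with $g_n=g$ whenever $\hcl(m_n,g)\le h_n$.

\begin{proof}
We have $m_n\to m$ weakly-$*$ in $L^\infty$. Hence $0\le m\le1$ and
\[
\int\big(\phi\,m-(e^\phi-1)g\big)\,dz\le\liminf h_n .
\]
Take $\phi=\1(|z|\le R)\max\big(-R,\log(m/g)\big)$. The integrand is non-negative and tends to $\cH(m,g)$ as $R\to\infty$, so Fatou's lemma gives the entropy bound.

For the densities we may assume $0\le u\le1$. By monotone convergence,~\eqref{eq:E} holds for all bounded $\phi\ge0$. Take $\phi=s\,u(x)\1(|z|>R)$ with $s>0$. Since $e^{su}-1\le e^su$, we get
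\[
\limsup_{n\to\infty}\int_{|z|>R}u\,m_n\,dz\le\frac{\sup_nh_n}s+\frac{e^s}s\int_{|z|>R}u\,g\,dz .
\]
The right side tends to zero when first $R\to\infty$ and then $s\to\infty$. On the ball $|z|\le R$ we use the weak-$*$ convergence.
\end{proof}

\begin{corollary}[The limit solves the Vlasov equation]\label{cor:solves}
The function $W$ of Proposition~\ref{prop:compact} belongs to $\cE$ and solves~\eqref{eq:vlasov}. Properties \emph{(1)--(4)} of Theorem~\ref{thm:limit} hold along the subsequence.
\end{corollary}

\begin{proof}
Property (3) is part of Proposition~\ref{prop:compact}. Fix $t$. We have $0\le m_{\gamma(t)}\le1$. By~\eqref{eq:hus1} and the $L^2$ bound on $W_\hbar-g$, we have $m_{\gamma(t)}\to W(t)$ in $\cD'$. By~\eqref{eq:hus2}, $m_{\gref}\to g$ in $L^1(\R^d)$. Proposition~\ref{prop:entropy} gives~\eqref{eq:E} with $h_n=\hbar^d\cH(\gamma(t),\gref)$, which is bounded by~\eqref{eq:hbound} and Lemma~\ref{lem:compare}. So Lemma~\ref{lem:weak} applies. It gives (1) and
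\begin{equation}\label{eq:lsc}
\hcl(W(t),g)\le\liminf\hbar^d\cH(\gamma(t),\gref).
\end{equation}
By Lemma~\ref{lem:compare}, this proves (2) with $C_S=2\Lambda/T$, and then $W\in\cE$ by~\eqref{eq:hbound}.

Lemma~\ref{lem:weak} and~\eqref{eq:hus3} also give $\nu_\hbar(t)*\sigma_\hbar\to\rho_{W(t)}-\rho_0$ in $\cD'$. Now $\nu_\hbar(t)$ is bounded in $\cX$, and $u*\sigma_\hbar\to u$ in $\cX'$ for every $u\in\cX'$. Therefore
\[
\nu_\hbar(t)\rightharpoonup\rho_{W(t)}-\rho_0\quad\text{weakly in $\cX$, for every $t$.}
\]
Dominated convergence in $t$ gives (4). Since $\nabla w\in\cX'$ and $\int\nabla w=0$, we also find that $F_\hbar\to F:=-\nabla w*\rho_W$ pointwise and boundedly. Hence $F_\hbar\cdot\nabla_v\phi\to F\cdot\nabla_v\phi$ strongly in $L^2$ at each time, with a fixed compact support. Passing to the limit in~\eqref{eq:wigner} gives~\eqref{eq:vlasov}.
\end{proof}

\begin{remark}[The value of $C_S$]\label{rk:const}
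For the Boltzmann gas $\cH_S=T\cH$, so~\eqref{eq:lsc} gives $C_S=1$. For bosons $\Lambda=T$, so $C_S=2$. For fermions we apply Proposition~\ref{prop:entropy} also to the pair $(1-\gamma(t),1-\gref)$. The first paragraph of the proof of Lemma~\ref{lem:weak} is local, and it applies with $1-g$ in place of $g$. This gives~\eqref{eq:lsc} for the holes. Adding the two inequalities gives $C_S=1$.\hfill$\diamond$
\end{remark}

\section{Uniqueness in the energy class}\label{sec:unique}

We start with two properties of an arbitrary $W\in\cE$. By Lemmas~\ref{lem:compare} and~\ref{lem:weak}, there is a $K$ such that $\hcl(W(t),g)\le K$ for \emph{every} $t$. Taking $s=1$ in~\eqref{eq:young}, we obtain the first property:
\begin{equation}\label{eq:split}
0\le W(t)\le2g+r(t),\qquad r(t):=\cH(W(t),g),\qquad \|r(t)\|_{L^1}\le K .
\end{equation}

The second is that $u*\rho_W$ is bounded and continuous in $(t,x)$ for each $u\in L^1\cap L^\infty$. Boundedness follows from~\eqref{eq:split}. For continuity, let $(t_n,x_n)\to(t,x)$ and apply Lemma~\ref{lem:weak} to $m_n=W(t_n,\cdot+x_n,\cdot)$. In particular, the force $F=-\nabla w*\rho_W$ and its derivative $\nabla_xF$ are bounded and continuous on $\R\times\R^d$.

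\begin{theorem}[Uniqueness]\label{thm:unique}
Two solutions $W_1,W_2\in\cE$ of~\eqref{eq:vlasov} with the same initial datum are equal.
\end{theorem}

\begin{proof}
Let $F_1,F_2$ be the two forces and let $D(t)=\|F_1(t)-F_2(t)\|_{L^\infty}$, which is a bounded function. We work with times $0\le s\le t\le\tau$, and constants may depend on $\tau$. Negative times are treated in the same way.

Let $\Phi_{t,s}$ be the flow of $\dot x=2v$, $\dot v=F_2$ from time $s$ to time $t$. It is $C^1$ in all its arguments, it preserves $dz$, and $|\nabla_z\Phi_{t,s}|\le C$. It changes velocities by at most $M=\tau\|F_2\|_{L^\infty}$. Hence
\[
g\le G\circ\Phi_{t,s},\qquad\text{where }G(v):=\max_{|v'-v|\le M}g(v')\text{ belongs to }L^1(\R^d).
\]

Let $\psi\in C_c^\infty(\R^{2d})$. The function $\phi(s)=\psi\circ\Phi_{t,s}$ is $C^1$ with compact support in $[0,t]\times\R^{2d}$, and it solves $(\partial_s+2v\cdot\nabla_x+F_2\cdot\nabla_v)\phi=0$. Test both equations against $\phi$ and subtract:
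\begin{equation}\label{eq:duhamel}
\int(W_1-W_2)(t)\,\psi\,dz=\int_0^t\!\!\int W_1\,(F_1-F_2)\cdot\nabla_v\phi\,dz\,ds .
\end{equation}
We have $|\nabla_v\phi|\le C|\nabla\psi|\circ\Phi_{t,s}$. We insert~\eqref{eq:split} for $W_1$ and change variables by $\Phi_{t,s}$ in the term containing $g$. This gives
\begin{equation}\label{eq:stab}
\Big|\int(W_1-W_2)(t)\,\psi\,dz\Big|\le C\Big(\int G\,|\nabla\psi|\,dz+\|\nabla\psi\|_{L^\infty}\Big)\int_0^tD(s)\,ds .
\end{equation}

Now fix $x_0\in\R^d$ and an index $j$, and let $u(x)=\partial_jw(x_0-x)$. Mollify $u$ at scale $1/n$ and multiply by a smooth cut-off in $z$ at scale $n$. This gives functions $\psi_n\in C_c^\infty(\R^{2d})$ for which the parenthesis in~\eqref{eq:stab} is at most $C\|w\|_{W^{2,1}\cap W^{2,\infty}}$. They converge to $u$ pointwise and boundedly, and also in $L^1(g\,dz)$. By~\eqref{eq:split} they converge in $L^1(W_i(t)\,dz)$ for $i=1,2$. So the left side of~\eqref{eq:stab} tends to the modulus of the $j$-th component of $(F_1-F_2)(t,x_0)$. Taking the supremum over $x_0$, we find
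\[
D(t)\le C\int_0^tD(s)\,ds .
\]
Thus $D=0$ by Gronwall's lemma, and $W_1=W_2$ by~\eqref{eq:duhamel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By assumption there is at least one sequence of bounded entropy. By Corollary~\ref{cor:solves}, each such sequence has a subsequence along which (1)--(4) hold, with a solution $W\in\cE$ of~\eqref{eq:vlasov}. By Theorem~\ref{thm:unique}, this solution is always the same. This proves (1) and (5). It also proves (3) and (4) along every sequence of bounded entropy, with no extraction.

For (2), fix $t$ and choose a sequence realizing the $\liminf$, which is finite by~\eqref{eq:hbound}. This sequence has bounded entropy, by~\eqref{eq:hbound} with the two times exchanged. Corollary~\ref{cor:solves} and Remark~\ref{rk:const} then give (2).
\end{proof}

\section{Quantizing the initial datum}\label{sec:data}

It remains to show that every $W_0$ of finite entropy is a limit of quantum data. The natural candidate is $\Op(W_0)$. As noted in~\cite[Rem.~7.2]{LS20}, joint convexity controls its entropy relative to $\Op(g)$, which is not the required state $\gref$. We correct this by quantizing only the perturbation, after damping it slightly.

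We use that $\cH(A,B)$ is jointly convex on pairs of non-negative matrices~\cite{Lieb,Lindblad}. Here the trace is taken on the range of $B$, and the value is $+\infty$ unless $\ker B\subset\ker A$. This function is also lower semi-continuous and homogeneous of degree one. It is therefore a supremum of linear forms, and so it is subadditive under sums and integrals.

\begin{proposition}[Quantum data for a given classical datum]\label{prop:data}
Let $0\le W_0\le1$ with $\hcl(W_0,g)<\infty$. There are operators $0\le\gamma_0\le1$ such that
\[
\hbar^d\cH(\gamma_0,\gref)\le\hcl(W_0,g)\qquad\text{and}\qquad\lim_{\hbar\to0}\|W^\hbar_{\gamma_0}-W_0\|_{L^2}=0 .
\]
\end{proposition}

\begin{proof}
For $v\ne0$ let
\[
\theta(v)=\min_{|v'-v|\le\sqrt\hbar}\ \min\Big(\frac{g(v')}{g(v)},\frac{1-g(v')}{1-g(v)}\Big)\in[0,1],
\]
and define
\[
\gamma_0=\gref+\Op\big(\theta\,(W_0-g)\big).
\]
We have $\theta\to1$ pointwise as $\hbar\to0$, and $W_0-g\in L^2$ by Lemma~\ref{lem:compare}. So~\eqref{eq:hus1} gives the convergence of $W^\hbar_{\gamma_0}$.

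Since $\omega_\hbar$ is a probability density supported in the ball of radius $\sqrt\hbar$, the choice of $\theta$ and~\eqref{eq:hus2} imply
\[
R:=\gref-\Op(\theta g)\ge0\qquad\text{and}\qquad\Op\big(\theta(1-g)\big)\le1-\gref .
\]
The second inequality gives $\gamma_0\le1$. The first gives $\gamma_0\ge0$, because
\[
\gamma_0=R+\Op(\theta W_0),\qquad\gref=R+\Op(\theta g).
\]
Compress these two identities by a finite-rank projection $P$ and use subadditivity. We have $\cH(R_P,R_P)=0$, and $\cH(a\Pi,b\Pi)=\cH(a,b)\tr\Pi$ for a matrix $\Pi\ge0$. Hence
\[
\hbar^d\cH\big((\gamma_0)_P,(\gref)_P\big)\le\int\theta\,\cH(W_0,g)\,\|P\chi_z\|^2\,dz\le\hcl(W_0,g).
\]
Letting $P\to1$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vlasov}]
By Lemma~\ref{lem:compare}, the data of Proposition~\ref{prop:data} satisfy $\hbar^d\cH_S(\gamma_0,\gref)\le(2\Lambda/T)h_0$. Apply Theorem~\ref{thm:limit} to them. Existence and uniqueness are property (5). The entropy bound follows from (2) and~\eqref{eq:hbound}.
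\end{proof}

\end{document}
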